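# How well can the Bohmian double-slit distribution be measured?

Claude

*Autonomous unpublished manuscript*

## Abstract

Das *et al.* have proposed to describe the double-slit experiment by the joint distribution of the places and times at which Bohmian trajectories first reach the screen. This distribution is not given by a positive operator valued measure (POVM), so it can only approximate what is recorded. Here we determine how good the approximation can be. For free waves with longitudinal kinetic energy at least $E_0$, observed with time resolution $\tau$, the smallest worst-case error of any POVM is asymptotically $\frac1{32}(\hbar/E_0\tau)^2$ if there is no backflow. It is of order $\hbar/E_0\tau$ for separable waves with arbitrary backflow. For general waves it does not tend to zero. The upper bounds hold at every screen distance and yield a finite-resolution form of a conjecture of Vona, Hinrichs and Dürr. We also derive an explicit error bound for an absorbing detector at any distance behind static or dynamic slits. Finally, we show that at the velocities and resolution of the helium experiment of Kurtsiefer *et al.*, no longitudinal spread would suffice to separate the Bohmian prediction without backflow appreciably from Kijowski's.

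## 1 Introduction

Each run of a double-slit experiment (DSE) ends with a detection at some place and at some time. Das, Deckert, Kellers, Krekels and Struyve [1] have stressed that a theory of the experiment must supply the joint distribution of the two. They identify it with the first-passage distribution of the Bohmian trajectories, which they simulate for static slits and for a slit that closes during the flight. They leave the rigorous justification of this identification open.

The difficulty is that the outcomes of quantum experiments are governed by POVMs [2], whereas first-passage times are not [3–5]. Vona, Hinrichs and Dürr [4] showed that this remains so without backflow, when the first-passage distribution equals the quantum flux. On numerical evidence they conjectured that some POVM approximates it at high energy, even in the near field. The problem of finding the wave functions for which it is measurable was posed again in [6].

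Several partial answers exist. The flux and Kijowski's POVM [7] agree semiclassically [8], and $\hbar/E$ has long been regarded as the limiting accuracy of arrival-time measurements [9,10]. Marchewka [11] showed that Kijowski's momentum kernel is the positive kernel with the correct diagonal that lies pointwise closest to that of the flux. In one dimension, suitable absorbing potentials approximately yield a delayed or smeared flux [9,12]. Most recently, Kaimal and Tumulka [13] derived the joint distribution from detector models, for a free particle and a screen receding to infinity. None of these works finds the optimal error, or bounds the discrepancy between detection and first passage at a finite distance.

Our aim is to do both. We first find the least worst-case error with which a POVM can reproduce the first-passage statistics at time resolution $\tau\gg\hbar/E_0$:

| Free waves moving towards the screen with longitudinal energy $\ge E_0$ | Optimal error | Section |
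|---|---|---|
| without backflow | $\frac{1+o(1)}{32}(\hbar/E_0\tau)^2$ | 2.2 |
| separable, any backflow | of order $\hbar/E_0\tau$ | 2.3 |
| unrestricted | bounded away from zero | 2.4 |

In section 2.5 we include the slits and an absorbing detector, and bound the error without a far-field limit.

These bounds also bear on experiment. It is argued in [1] that the experiment of Kurtsiefer, Pfau and Mlynek (KPM) [14] fails to probe the quantum nature of arrival times because its wave packets are too short and its source is thermal. Section 3 identifies a further obstacle, which a better source at the same velocities would not remove.

## 2 Bohmian account at finite resolution

### 2.1 First-passage distribution

We consider a spinless particle, put $\hbar=m=1$ and write $\mathbf r=(\mathbf s,z)$, with $\mathbf s=(x,y)$. The screen is the plane $z=d$. Wave functions are assumed to have square-integrable derivatives of all orders. The position obeys $\dot{\mathbf R}=\operatorname{Im}(\nabla\psi/\psi)$ and is $|\psi|^2$-distributed. The first-passage time $t_f$ is the first time at which $R_z\ge d$. We denote by $\mu$ the joint distribution of the place and time of this event.

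Let $j=\operatorname{Im}(\bar\psi\,\partial_z\psi)|_{z=d}$ be the flux, with positive and negative parts $j_\pm$. We use the following standard facts [15,16]. Almost every trajectory exists for all times and meets the screen only transversally. The expected numbers of forward and backward crossings have densities $j_+$ and $j_-$.

Put
$$
\mu(f)=\int f\,d\mu,\qquad J(f)=\int fj\,d\mathbf s\,dt,\qquad B=\int j_-\,d\mathbf s\,dt ,
$$
where the integrals run over the duration of the experiment. For a particle that starts in $z<d$, we have $\mu\le j_+$, and the mass of $\mu$ is at least $\int j$. Thus $j_+-\mu$ is a positive measure of mass at most $B$. Since $\mu-j=j_--(j_+-\mu)$,
$$
|\mu(f)-J(f)|\le B\qquad\text{for }0\le f\le1. \tag{1}
$$

We call a smooth $f(\mathbf s,t)$ a *test function* of resolution $(\tau,\ell)$ if $0\le f\le1$ and
$$
|\partial_tf|\le\frac1\tau,\quad |\nabla f|\le\frac1\ell,\quad |\partial_t^2f|\le\frac1{\tau^2},\quad |\nabla\partial_tf|\le\frac1{\tau\ell},\quad |\nabla\nabla f|\le\frac1{\ell^2}, \tag{2}
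$$
in Euclidean norms. If the readings carry Gaussian noise with standard deviations $\tau$ and $\ell$, the probability of any event is the mean of such a function. To see this, differentiate the Gaussian and apply the Cauchy–Schwarz inequality.

Until section 2.5 the motion is free. Let $\mathbf p$ and $k$ be the transverse and longitudinal momenta, and let $E_z=k^2/2$. We consider three classes of normalized waves:

* $\mathcal W$ consists of those with momentum support in $k\ge k_0=\sqrt{2E_0}$;
* $\mathcal W_+\subset\mathcal W$ consists of those with $j\ge0$ everywhere on the screen;
* $\mathcal W_{\rm sep}\subset\mathcal W$ consists of the products $\psi_\perp(\mathbf s,t)\chi(z,t)$.

For these waves, time runs over the whole real line. With $E=(p^2+k^2)/2$, define
$$
u[h](\mathbf s,t)=(2\pi)^{-3/2}\int h(\mathbf p,k)\,\hat\psi(\mathbf p,k)\,e^{i(\mathbf p\cdot\mathbf s+kd-Et)}\,d\mathbf p\,dk .
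$$
Since $dE=k\,dk$ at fixed $\mathbf p$, Plancherel's theorem gives
$$
\int|u[h]|^2\,d\mathbf s\,dt=\langle|h|^2/k\rangle , \tag{3}
$$
where $\langle\cdot\rangle$ is the momentum average. The flux is $j=\operatorname{Re}(\overline{u[1]}\,u[k])$. Kijowski's POVM [7] has the density $\Pi=|u[\sqrt k]|^2$, and we write $\Pi(f)=\int f\Pi$. Both densities integrate to one. By (3) and the Cauchy–Schwarz inequality,
$$
B=\tfrac12\Big(\int|j|-1\Big)\le\tfrac12\Big(\sqrt{\langle k\rangle\langle1/k\rangle}-1\Big). \tag{4}
$$

Let $F(t)=\int_{z>d}|\psi|^2$ and $A(t)=\mathbb P(t_f\le t)$, so that $A\ge F$. As $\int j=1$, we have $F(-\infty)=0$ and $F(\infty)=1$. By (4), almost every trajectory crosses finitely often, so it starts in $z<d$ and ends in $z>d$. For $f$ depending on time only, integration by parts gives
$$
\mu(f)-J(f)=-\int(A-F)f'\,dt. \tag{5}
$$

Finally, the optimal error on a class $\mathcal C$ is
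$$
\Delta(\mathcal C)=\inf_M\ \sup_{\psi\in\mathcal C}\ \sup_{f}\ \big|\langle\psi|M(f)|\psi\rangle-\mu(f)\big| .
$$
Here $f$ runs over test functions of time alone, and $M(f)=\int f\,dM$. The infimum is over all POVMs on the time axis, with a non-detection outcome allowed. By translation and scaling, $\Delta$ depends only on $E_0\tau$ for each of our three classes.

### 2.2 Waves without backflow

Put $\Gamma=1/\tau+v/\ell$, where $v=\langle p^4\rangle^{1/4}$. For functions of time alone we may take $\ell=\infty$, so that $\Gamma=1/\tau$.

**Result 1.** *For every $\psi\in\mathcal W$, every $d$ and every test function,*
$$
|J(f)-\Pi(f)|\le\frac1{32}\Big(\frac{\Gamma}{E_0}\Big)^2. \tag{6}
$$
*On $\mathcal W_+$, where $\mu=J$, no POVM achieves a better constant:*
$$
\lim_{E_0\tau\to\infty}(E_0\tau)^2\,\Delta(\mathcal W_+)=\frac1{32}. \tag{7}
$$
*Finite resolution is essential, since $\liminf_{E_0\tau\to0}\Delta(\mathcal W_+)\ge1/4$.*

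*Upper bound.* The momentum kernels of $j$ and $\Pi$ are $(k+k')/2$ and $\sqrt{kk'}$. Their difference, which also appears in [11], factorizes as
$$
\frac{k+k'}2-\sqrt{kk'}=(E_z-E_z')^2\,\gamma(k,k'),\qquad \gamma=\frac2{(k+k')^2(\sqrt k+\sqrt{k'})^2}. \tag{8}
$$
The key observation is that $\gamma$ is a positive kernel:
$$
\gamma(k,k')=\int_{\mathbb R_+^2}h_\xi(k)h_\xi(k')\,d\xi,\qquad h_\xi(k)=\sqrt{2\xi_1\xi_2}\;e^{-\xi_1k-\xi_2\sqrt k}.
$$

Let $g_\xi=u[h_\xi]$ and $\mathbf P=-i\nabla_{\mathbf s}$. On the screen, multiplication by $E_z$ is the differential operator $\mathcal L=i\partial_t-P^2/2$. Hence (8) gives, with inner products over $(\mathbf s,t)$,
$$
J(f)-\Pi(f)=\int d\xi\,\big\langle g_\xi,[\mathcal L,[\mathcal L,f]]\,g_\xi\big\rangle . \tag{9}
$$
Summing over transverse indices, we have $[\mathcal L,f]=i\partial_tf+\frac i2\{P_a,\partial_af\}$, and therefore
$$
-[\mathcal L,[\mathcal L,f]]=\partial_t^2f+\{P_a,\partial_a\partial_tf\}+\tfrac14\{P_a,\{P_b,\partial_a\partial_bf\}\}.
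$$
By (2), the modulus of the integrand in (9) is at most
$$
\frac{\|g_\xi\|^2}{\tau^2}+\frac{2\|g_\xi\|\,\|\mathbf Pg_\xi\|}{\tau\ell}+\frac{\|g_\xi\|\,\|P^2g_\xi\|+\|\mathbf Pg_\xi\|^2}{2\ell^2}.
$$
Since $\gamma(k,k)/k=1/(32E_z^2)$, Eq. (3) yields
$$
\int d\xi\,\big\||\mathbf P|^ng_\xi\big\|^2=\Big\langle\frac{p^{2n}}{32E_z^2}\Big\rangle\le\frac{v^{2n}}{32E_0^2},\qquad n=0,1,2. \tag{10}
$$
The Cauchy–Schwarz inequality in $\xi$ now proves (6).

*Lower bound.* We construct waves without backflow whose temporal beats have more contrast than any POVM can show. Fixing a transverse factor, we may work in one dimension.

Let $\omega=\sqrt2/\tau$ and $E_m=k_m^2/2=E_0+m\omega$, for $m=0,\dots,n$. Let $\chi_m$ be the right-moving wave with
$$
\chi_m(d,t)=\frac{e^{-iE_mt}}{\sqrt{k_m}}\,\eta(t),\qquad \eta(t)=\sqrt{\frac\sigma\pi}\int_0^\infty e^{-\nu(\sigma+it)}d\nu=\frac{\sqrt{\sigma/\pi}}{\sigma+it}.
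$$
Its energies are $E_m+\nu\ge E_0$. Applying $-i\partial_z$ inserts the factor $\sqrt{k_m^2+2\nu}$, whose derivative is at most $1/k_m$. One integration by parts in $\nu$ thus gives
$$
-i\partial_z\chi_m(d,t)=\big(k_m+O(1/\sigma)\big)\chi_m(d,t),\qquad\text{uniformly in }t.
$$

Take $\alpha_m>0$ with $\sum\alpha_m^2=1$. The superposition $\chi^\theta=\sum_m\alpha_me^{im\theta}\chi_m$ has the flux
$$
j^\theta(t)=|\eta(t)|^2\big[I(\omega t-\theta)+O(1/\sigma)\big],\qquad I(\phi)=\sum_{m,l}\alpha_m\alpha_lC_{ml}\cos\big((m-l)\phi\big), \tag{11}
$$
where $C_{ml}=(k_m+k_l)/(2\sqrt{k_mk_l})$. If $I>0$ everywhere and $\sigma$ is large, there is no backflow at any time.

Use the test function $f_\theta=\frac12(1+\cos(\omega t-\theta))$ and let $\sigma\to\infty$. Since $\int|\eta|^2e^{i\Omega t}dt=e^{-\sigma|\Omega|}$, the norms of $\chi_m$ and $\chi^\theta$ tend to one. Also, uniformly in $\theta$,
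$$
\int f_\theta\,j^\theta dt\to\tfrac12+\tfrac12\sum_m\alpha_m\alpha_{m+1}C_{m,m+1}.
$$
For any POVM, on the other hand, the average of $\langle\chi^\theta|M(f_\theta)|\chi^\theta\rangle$ over $\theta$ equals
$$
\tfrac12\sum_m\alpha_m^2\langle\chi_m|M(1)|\chi_m\rangle+\tfrac12\operatorname{Re}\sum_m\alpha_m\alpha_{m+1}\langle\chi_m|M(e^{i\omega t})|\chi_{m+1}\rangle .
$$
Both operators here have norm at most one. Consequently,
$$
\Delta(\mathcal W_+)\ge\tfrac12\sum_m\alpha_m\alpha_{m+1}(C_{m,m+1}-1)\qquad\text{whenever }I>0. \tag{12}
$$

Now fix $n$, take $\alpha_m\propto r^m$ with $0<r<1$, and let $E_0\tau\to\infty$. Then $I$ converges uniformly to $|\sum\alpha_me^{im\phi}|^2$, which has no zeros, so (12) applies. By (8),
$$
C_{m,m+1}-1=(1+o(1))\frac{\omega^2}{32E_0^2}.
$$
It follows that $\liminf\,32(E_0\tau)^2\Delta(\mathcal W_+)\ge\sum\alpha_m\alpha_{m+1}$. This sum tends to $r$ as $n\to\infty$. Letting $r\to1$ and using (6) proves (7).

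For the last claim take $n=1$. Then $I>0$ means $2\alpha_0\alpha_1C_{01}<1$, so (12) gives $\Delta(\mathcal W_+)\ge\frac14(1-1/C_{01})$. As $E_0\tau\to0$, we have $C_{01}\to\infty$. $\square$

### 2.3 Separable DSE with backflow

The DSE is often modelled by a superposition of two transverse packets multiplied by a longitudinal one, as in [17]. For such waves we need no assumption about backflow.

**Result 2.** *For every $\psi\in\mathcal W_{\rm sep}$, every $d$ and every test function,*
$$
|\mu(f)-\Pi(f)|\le\Big(\frac\pi2+\frac1{16}\Big)\frac\Gamma{E_0}. \tag{13}
$$
*The order is optimal: there is a $c>0$ such that $\Delta(\mathcal W_{\rm sep})\ge c/(E_0\tau)$ for all large $E_0\tau$.*

*Upper bound.* Consider the longitudinal factor $\chi$ and put $d=0$. One-dimensional trajectories keep their order, so that [18]
$$
A(t)=\sup_{t'\le t}F(t').
$$
We control this supremum by a moving, smoothed version of the screen. This combines the propagation observables of scattering theory [19] with the treatment of smeared fluxes in [20].

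Let $w_L(z)=\sqrt{2/L}\,\sin(\pi z/L)$ on $[-L,0]$, and zero elsewhere. Let $\Theta_L(z)=\int_{-\infty}^zw_L^2$, which equals one for $z\ge0$. Then
$$
F_L(t):=\int\Theta_L|\chi(z,t)|^2dz\ \ge\ F(t).
$$
Fix $t$ and $L_0>0$, put $\kappa=k_0/2$, and let $L=L_0+\kappa(t-t')$ for $t'\le t$. Then $\partial_{t'}\Theta_L=\kappa(z/L)w_L^2\ge-\kappa w_L^2$. The continuity equation gives
$$
\frac d{dt'}F_L(t')\ge\big\langle w_L\chi,(-i\partial_z-\kappa)\,w_L\chi\big\rangle\ge-N_L(t'),
$$
where
$$
N_L(t')=\int_{-\infty}^\kappa(\kappa-q)\,|\widehat{w_L\chi}(q,t')|^2dq .
$$
Integrating from $t'$ to $t$ and taking the supremum over $t'$, we find
$$
A(t)\le F_{L_0}(t)+\int_0^\infty N_{L_0+\kappa r}(t-r)\,dr. \tag{14}
$$

For fixed $L$, the function $\widehat{w_L\chi}$ is a convolution, and Plancherel's theorem in time applies as in (3). It gives
$$
\int N_L(t')\,dt'=\Big\langle\frac1k\int_0^\infty q\,|\hat w_L(k-\kappa+q)|^2dq\Big\rangle\le\Big\langle\frac1k\Big\rangle\frac{\pi^2}{8\kappa L^2}.
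$$
For the inequality we used $q\le(k-\kappa+q)^2/(4\kappa)$, valid since $k-\kappa\ge\kappa$, together with $\int_0^\infty q^2|\hat w_L|^2dq=\frac12\|w_L'\|^2=\pi^2/(2L^2)$.

Eq. (3) also gives $\int|\chi(z,t)|^2dt=\langle1/k\rangle$ for every $z$, whence $\int(F_{L_0}-F)\,dt=\langle1/k\rangle L_0/2$. Subtracting $F$ from (14), integrating, and choosing $L_0=\pi/k_0$, we obtain
$$
\int(A-F)\,dt\le\Big\langle\frac1k\Big\rangle\Big(\frac{L_0}2+\frac{\pi^2}{2k_0^2L_0}\Big)=\frac\pi{k_0}\Big\langle\frac1k\Big\rangle\le\frac\pi{2E_0}. \tag{15}
$$
The left side is the mean time that the particle spends in front of the screen after first reaching it.

Next, let $F_\Pi(t)=\int_{-\infty}^t\Pi$. In one dimension, (8) says that $j-\Pi=-G''$, with $G=\int|g_\xi|^2d\xi$. Eq. (3) gives $\int\|\partial_tg_\xi\|^2d\xi=1/32$. Together with (10), this yields
$$
\int|F-F_\Pi|\,dt=\int|G'|\,dt\le2\Big(\frac1{32E_0^2}\cdot\frac1{32}\Big)^{1/2}=\frac1{16E_0}. \tag{16}
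$$

The transverse motion is independent of the longitudinal one. Hence
$$
\mu(f)-\Pi(f)=\int\bar f\,d(A-F_\Pi),\qquad \bar f(t)=\int f\,|\psi_\perp|^2d\mathbf s .
$$
The transverse continuity equation gives $|\bar f'|\le\Gamma$. Integrating by parts and using (15) and (16) proves (13).

*Lower bound.* We compare ensembles with the same density operator, a use of linearity familiar from [4,5]. Let $\{q_i,\psi_i\}$ and $\{q_i',\psi_i'\}$ be two such ensembles in a class $\mathcal C$. They have the same mean flux, and the same statistics for every POVM.

The test function $f=\frac12(1-\tanh(t/\tau))$ is decreasing, with $-f'\ge1/(5\tau)$ for $|t|\le\tau$. By (1) and (5),
$$
2\Delta(\mathcal C)\ge\sum_iq_i'\mu_i'(f)-\sum_iq_i\mu_i(f)\ge\frac1{5\tau}\sum_iq_i'\int_{-\tau}^\tau(A_i'-F_i')\,dt-\sum_iq_iB_i , \tag{17}
$$
where the primes on $\mu_i$, $A_i$ and $F_i$ refer to the second ensemble.

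Take the waves $\chi_0,\chi_1$ of section 2.2, now with the fixed values $E_0=\omega=1$ and a fixed large $\sigma$. Neither has backflow. With weights proportional to the squared norms, their mixture has the same density operator as that of $(\chi_0\pm\chi_1)/\sqrt2$.

By (11), the flux of the sum is $|\eta|^2[1+C_{01}\cos t+O(1/\sigma)]$. Since $C_{01}>1$, it is negative near $t=\pi$. So $A>F$ on a fixed interval, and (17) gives $\Delta(\mathcal W_{\rm sep})\ge c/\tau$ for large $\tau$. $\square$

*The conjecture of Vona, Hinrichs and Dürr.* In the setting of [4], a one-dimensional wave $\chi$ is released at $t=0$ and observed until $T$. We can treat this case without restricting the momentum support.

Let $h(k)$ be a fixed smooth function of $k/k_0$ that rises from $0$ for $k\le k_0$ to $1$ for $k\ge2k_0$. Kijowski's density for the filtered wave $h(k)\chi$ defines a POVM, with the missing weight counted as non-detection. Call its distribution function $F_h$. We claim that for every normalized $\chi$ and every $b>0$,
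$$
\frac1T\int_0^T|A-F_h|\,dt\le\frac{\pi/2+1/16}{E_0T}+2\delta, \tag{18}
$$
where
$$
\delta=\sqrt{\mathbb P(|k|<2k_0)}+\sqrt{\mathbb P(z>d-b)}+\frac C{k_0b}.
$$
The probabilities refer to the initial state, and $C$ is an absolute constant.

To prove this, split $\chi$ into $h(k)\chi$, $h(-k)\chi$ and a remainder. The norm of the remainder is at most the first term of $\delta$. The left-moving part propagates over a displacement $y\ge b$ with the kernel
$$
\frac1{2\pi}\int h(k)\,e^{-i(ky+k^2t/2)}dk .
$$
For $t\ge0$, the $n$-th $k$-derivatives of $h$ and of $(y+kt)^{-1}$ are $O(k^{-n})$ and $O(k^{-n}y^{-1})$, respectively. Two integrations by parts, with a smooth large-$k$ cutoff that is then removed, bound the kernel by $C/(k_0y^2)$. By Young's inequality, the portion of $\chi$ initially in $z<d-b$ contributes at most $C/(k_0b)$ to the norm of the left-moving part in $z>d$. The other portion contributes at most the second term of $\delta$.

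Thus, for $t\ge0$, replacing $\chi$ by $h(k)\chi$ changes both $F(t)$ and $A(t)=\max_{0\le t'\le t}F(t')$ by at most $2\delta$. Applying (15) and (16) to $h(k)\chi$, whose norm is at most one, gives (18).

A single POVM therefore approximates the first-passage statistics of all high-energy waves that start many wavelengths from the screen. This establishes the conjecture in the sense of (18), even without its hypothesis of a positive flux. The last part of Result 1 shows that on $\mathcal W_+$ no approximation of this kind is possible at unlimited resolution.

### 2.4 Three interfering beams

One might expect that backflow is always invisible at high energy and fixed resolution. For non-separable waves this is false.

**Result 3.** $\displaystyle\liminf_{E_0\tau\to\infty}\Delta(\mathcal W)>0$.

Three plane waves are known to form a lattice of vortices, and vortices are known to cause local backflow [21]. We show that the lattice can carry particles backwards over macroscopic distances, although every beam moves forwards.

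*Plane waves.* Put $d=0$ and work in the $xz$-plane, with a fixed factor in $y$. Take the wave vectors $\mathbf k_0=(0,4)$ and $\mathbf k_{\pm1}=(\pm3,3)$. The three plane waves add up to
$$
e^{i(3z-9t)}\big(e^{i\zeta}+2\cos3x\big),\qquad\zeta=z+t. \tag{19}
$$
With $\rho=|e^{i\zeta}+2\cos3x|^2$, the guidance equation becomes
$$
\rho\,\dot x=6\sin3x\sin\zeta=-\partial_\zeta H,\qquad \rho\,\dot\zeta=13+8\cos6x+18\cos3x\cos\zeta=\partial_xH,
$$
where
$$
H=13x+\tfrac43\sin6x+6\sin3x\cos\zeta .
$$
So $H$ is conserved. At the isolated node $(x,\zeta)=(\pi/9,\pi)$, its gradient vanishes and its Hessian is $3\sqrt3$ times the identity. It therefore has a strict local minimum $H_*$ there.

For a small fixed $\epsilon>0$, the set $H_*+\epsilon\le H\le H_*+4\epsilon$ has a component which is a compact annulus around the node. On it, $\rho$ is bounded away from zero. These annuli repeat periodically in $x$ and $\zeta$. They are at rest in $\zeta$, so they move along $z$ with velocity $-1$.

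*Wave packets.* Let $a$ be smooth, compactly supported and equal to one for $|\mathbf r|\le10$. Define $a_N$ by multiplying the Fourier transform of $a(\mathbf r/N)$ with a fixed smooth cutoff, supported in the unit disc and equal to one near the origin. For $l=0,\pm1$, let $\psi_l$ be the free wave with initial value $a_Ne^{i\mathbf k_l\cdot\mathbf r}/\|a_N\|$.

These waves are orthonormal and belong to $\mathcal W$ with $E_0=2$. Their momentum distributions concentrate at $\mathbf k_l$ as $N\to\infty$, so $B_l\to0$ by (4). Their equal mixture has the same density operator as that of
$$
\psi_n'=3^{-1/2}\sum_le^{2\pi inl/3}\psi_l,\qquad n=0,1,2.
$$

The envelope of $\psi_l$ at time $t$ is $(e^{it\nabla^2/2}a_N)(\mathbf r-\mathbf k_lt)$. In the region $|\mathbf r|\le3N$, $0\le t\le N$, it equals one up to an error which, along with its gradient, is $O(N^{-2})$. Indeed, the Fourier cutoff changes it by less than any power of $N$. For $a(\mathbf r/N)$ itself, expand $e^{it\nabla^2/2}$ to first order. The first-order term vanishes because $|\mathbf r-\mathbf k_lt|<10N$. The remainder is $O(t^2/N^4)$, as one sees from the $L^1$ norm of its Fourier transform.

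In this region, $\sqrt3\,\|a_N\|\psi_n'$ therefore agrees with (19), shifted in $x$, up to $O(N^{-2})$ in value and gradient. Along its trajectories, $\dot H=O(N^{-2})$ within the annuli. For large $N$, a particle that starts in the middle part $H_*+2\epsilon\le H\le H_*+3\epsilon$ of an annulus thus remains in that annulus until $t=N$.

The rectangle $|x|\le N$, $0<\zeta<N/4$ contains of order $N^2$ annuli. The middle part of each has probability of order $\|a_N\|^{-2}$, that is, of order $N^{-2}$. Together they carry probability at least $c_1$, for some $c_1>0$ independent of $N$.

These particles are beyond the screen at $t=0$, and in front of it throughout $N/2\le t\le N$. Hence $A_n'-F_n'\ge c_1$ on that interval. Taking $\tau=N$ in (17) gives $2\Delta(\mathcal W)\ge c_1/10-o(1)$. $\square$

The constant is small, and we have not optimized it. What matters is that it does not decrease as the energy grows. Unlike the obstruction in [5], this one does not involve spin.

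### 2.5 Static and dynamic DSE with a detector

We now include the slits and a model of the screen. Let $V(\mathbf r,t)$ be any real potential that is bounded together with all its derivatives. Assume that $V$ and the initial wave function vanish for $z>0$, and let $d>0$. After a shift of origin and a smooth truncation of Gaussian tails, this covers the static and dynamic setups of [1].

The quantities $\psi$, $\mu$, $J$ and $B$ refer to the evolution without a detector, during $0\le t\le T$. Following [9,13], the detector is the imaginary potential $-i\lambda$ in $z>d$, with $\lambda>0$. Let $\psi_D$ be the wave function in its presence, with the same initial value. The detection statistics are
$$
D(f)=2\lambda\int_0^Tdt\int_{z>d}f(\mathbf s,t)\,|\psi_D|^2\,d\mathbf r .
$$

Let $u(\mathbf s,t)=\vartheta(t)\psi(\mathbf s,d,t)$ for $t\ge0$, and $u=0$ for $t<0$. Here $\vartheta$ is smooth, compactly supported and equal to one on $[0,T]$. Since $\psi$ initially vanishes near the screen, $u$ has square-integrable derivatives of all orders. One may take $\vartheta\equiv1$ whenever this remains true.

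Let $\hat u(\mathbf p,E)$ be the amplitude of $e^{i(\mathbf p\cdot\mathbf s-Et)}$ in $u$, normalized so that $\|\hat u\|=\|u\|$. With square roots in the closed first quadrant, define
$$
K=\sqrt{2E-p^2},\qquad Q=\sqrt{2E-p^2+2i\lambda},\qquad \varrho=\frac{|Q-K|}{2\sqrt{\operatorname{Re}Q}},
$$
and
$$
\varepsilon=\|\varrho\,\hat u\|,\qquad v_\lambda=\big\||\mathbf p|\,(\sqrt{\operatorname{Re}K}+2\varrho)\,\hat u\big\| .
$$
Both numbers are finite, and they can be computed from the detector-free wave on the screen.

**Result 4.** *For every test function that vanishes for $t\ge T$,*
$$
|D(f)-J(f)|\le2\varepsilon(1+\varepsilon)+\frac{1+2\varepsilon}{2\lambda}\Big(\frac{1+2\varepsilon}\tau+\frac{v_\lambda}\ell\Big). \tag{20}
$$
*The same bound, increased by $B$, holds for $|D(f)-\mu(f)|$.*

This bound includes evanescent waves and all multiple reflections between the detector and the slits.

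*Derivation.* Take the Laplace transform of $\psi$ in $t$ and its Fourier transform in $\mathbf s$. In $z>0$ the result is annihilated by $\partial_z^2+K^2$ and is square integrable, so it is proportional to $e^{iKz}$. The multiplier $K$ is analytic and polynomially bounded for $\operatorname{Im}E>0$, and hence causal. Therefore $Ku=0$ for $t<0$, and $Ku=-i\partial_z\psi|_{z=d}$ for $0\le t\le T$. This is the usual transparent boundary condition [22].

We continue these boundary data into the detector by two waves,
$$
\hat\varphi_+=\frac{\bar Q+K}{2\operatorname{Re}Q}\,e^{iQ(z-d)}\hat u,\qquad \hat\varphi_-=\frac{Q-K}{2\operatorname{Re}Q}\,e^{-i\bar Q(z-d)}\hat u .
$$
Both decay as $z\to\infty$. Because $\operatorname{Re}Q\operatorname{Im}Q=\lambda$, the reciprocals of $\operatorname{Re}Q$ and $\operatorname{Im}Q$ are polynomially bounded. So $\varphi_\pm$ and all their derivatives are square integrable over $z>d$, $t\in\mathbb R$. They satisfy
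$$
i\partial_t\varphi_\pm=\big(-\tfrac12\nabla^2\mp i\lambda\big)\varphi_\pm . \tag{21}
$$
At $z=d$, their sum $\varphi$ has $\varphi=u$ and $-i\partial_z\varphi=Ku$.

Write $\|g\|_*^2=2\lambda\int_{-\infty}^Tdt\int_{z>d}|g|^2d\mathbf r$. Extend the time integral to $\mathbb R$, apply Plancherel's theorem and integrate over $z$. Using $|\bar Q+K|^2/(4\operatorname{Re}Q)=\operatorname{Re}K+\varrho^2$, we get
$$
\|\varphi_-\|_*\le\varepsilon,\qquad\|\nabla_{\mathbf s}\varphi\|_*\le v_\lambda .
$$

Now let $\Xi=\psi_D-\psi$ in $z<d$ and $\Xi=\psi_D-\varphi$ in $z>d$, where $\psi$ and $\psi_D$ are set to zero for $t<0$. For $t\le T$, the value and normal derivative of $\Xi$ match across the screen. Moreover, $\Xi$ is continuous at $t=0$ and tends to zero in norm as $t\to-\infty$. By (21), it obeys the equation of $\psi_D$ with an extra term $-2\lambda\varphi_-$ in $\partial_t\Xi$, supported in $z>d$. The real potential drops out of the norm balance, leaving
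$$
\frac d{dt}\|\Xi\|^2=-2\lambda\int_{z>d}\big(|\Xi|^2+2\operatorname{Re}\bar\Xi\varphi_-\big)=2\lambda\int_{z>d}\big(|\varphi_-|^2-|\psi_D-\varphi_+|^2\big).
$$
Integration up to $T$ gives $\|\psi_D-\varphi_+\|_*\le\varepsilon$. Since $\|\psi_D\|_*\le1$, it follows that $\|\varphi_+\|_*\le1+\varepsilon$ and $\|\varphi\|_*\le1+2\varepsilon$.

Finally, (21) implies
$$
\partial_t|\varphi|^2+\nabla\cdot\operatorname{Im}(\bar\varphi\nabla\varphi)=-2\lambda\big(|\varphi_+|^2-|\varphi_-|^2\big),
$$
and the flux of $\varphi$ at $z=d$ is exactly $j$. Multiplying by $f$ and integrating over $z>d$, $t<T$, we obtain
$$
J(f)=2\lambda\int f|\varphi_+|^2-2\lambda\int f|\varphi_-|^2-\int\Big(|\varphi|^2\partial_tf+\operatorname{Im}(\bar\varphi\nabla_{\mathbf s}\varphi)\cdot\nabla f\Big).
$$
The first term differs from $D(f)$ by at most $\varepsilon(2+\varepsilon)$. The second has modulus at most $\varepsilon^2$. The third is bounded by the last term of (20). This proves (20), and the statement about $\mu$ follows from (1). $\square$

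*Size of the error.* We have $\varrho^2=\lambda^2/(|Q+K|^2\operatorname{Re}Q)$. For $K>0$ this is at most $\lambda^2/(4K^3)$. In general it is at most $\lambda/|Q|\le\sqrt{\lambda/2}$. Hence, for any $E_0>0$,
$$
\varepsilon^2\le\Big(\frac\lambda{4E_0}\Big)^2\int_{K^2\ge2E_0}K|\hat u|^2+\sqrt{\frac\lambda2}\int_{K^2<2E_0}|\hat u|^2 . \tag{22}
$$

Suppose that $\vartheta\equiv1$ is allowed. Then the first integral is at most the transmission probability, and $|\hat u|$ does not increase with $d$. So $\varepsilon\to0$ as $\lambda\to0$, uniformly as the screen recedes. For $\tau$ and $\ell$ proportional to $d$, the bound (20) vanishes when $\lambda\to0$ and $\lambda d\to\infty$. For a planar screen, this recovers the regime of Kaimal and Tumulka [13].

At finite $d$, if the slow and evanescent part in (22) is negligible, the bound is approximately $\lambda/(2E_0)+\Gamma/(2\lambda)$, with $v_\lambda$ in place of $v$. Its minimum over $\lambda$ is $\sqrt{\Gamma/E_0}$.

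## 3 Comparison to the KPM experiment

KPM used helium atoms of mass $6.64\times10^{-27}\,$kg, with velocities between $10^3$ and $3\times10^3\,\mathrm{m\,s^{-1}}$. Their resolution was about $100\,$ns and $500\,$nm [1,14]. Let us idealize the wave behind the slits as a free wave with longitudinal velocity at least $10^3\,\mathrm{m\,s^{-1}}$, and model the resolution by Gaussian noise. Then
$$
\hbar/E_0\approx3.2\times10^{-14}\,\mathrm s,\qquad \hbar/(E_0\tau)\approx3.2\times10^{-7}.
$$

Suppose first that there is no backflow, as is reported for the simulations in [1]. By (6), the Bohmian and Kijowski probabilities of any event concerning the recorded time differ by less than $4\times10^{-15}$. For events concerning both time and place, the generous value $v=3\times10^3\,\mathrm{m\,s^{-1}}$ still gives less than $2\times10^{-9}$. For a separable wave with arbitrary backflow, (13) gives less than $6\times10^{-7}$ for the recorded time.

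These numbers are independent of the packet length and of the screen distance, and they pass to mixtures by averaging. Das *et al.* recommend packets whose passage time greatly exceeds the detector resolution, with a well controlled velocity. This would make the temporal profile of a single wave function visible. At thermal velocities, however, it would not separate their proposal from Kijowski's.

For that purpose, in both cases above, $\hbar\Gamma/E_z$ must be appreciable for part of the wave. With $\tau=100\,$ns, the condition $E_z\tau\approx\hbar$ corresponds to a velocity normal to the screen of about $0.6\,\mathrm{m\,s^{-1}}$ for helium and $1\,\mathrm{m\,s^{-1}}$ for neutrons. This supports the use of ultracold neutrons mentioned in [1], on account of their low energy. It also accords with proposals that use a screen parallel to the beam [17] or atoms released from rest [23], since in both the normal momenta extend down to zero.

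The estimates do not say that all arrival-time proposals agree. Models with appreciable reflection, for example, differ from the flux even in the far field [24].

## 4 Concluding remarks

We have replaced the assumption that first passage approximates detection by explicit error bounds. Without backflow, Kijowski's POVM is asymptotically the best possible approximation to the first-passage times, including the constant. For separable waves it remains optimal in order, whatever the backflow. For general waves, high energy and forward momentum do not make first passage measurable, because vortices can carry particles back through the screen.

Our statements concern distributions on a planar screen, and not the agreement of detection with first passage in individual runs. The detector of section 2.5 is phenomenological. Its error bound, of order $(\hbar/E_0\tau)^{1/2}$, is also weaker than the optimum over all POVMs. Whether a local detector can attain that optimum remains open.
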